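\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\s}{\mathfrak s}
\newcommand{\sw}{\mathfrak{sw}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\tw}{\tilde w}

\title[Covering additivity for $S^3_{-p/q}(K)$]{A short proof of the covering additivity of the Seiberg--Witten invariant of $S^3_{-p/q}(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodn\'ar and N\'emethi proved that the normalized Seiberg--Witten invariants of a negative rational surgery along a connected sum of algebraic knots add up to the canonical normalized invariant of its universal abelian cover, provided that the cover is a rational homology sphere. We give a short proof. A general formula of L\'aszl\'o, Nagy and N\'emethi turns both sides into finite sums, and we compare these by one induction along the plumbing tree. No geometric genus and no result on suspension singularities is needed. The argument applies whenever the graph has a vertex whose fibre generates the first homology and whose complement is a union of rational graphs.
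\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The equivariant geometric genera of a normal surface singularity add up to the geometric genus of its universal abelian cover. Their topological counterparts are the normalized Seiberg--Witten invariants of the link \cite{Npq}, so one may ask whether these are additive in the same way. Bodn\'ar and N\'emethi \cite{BodN} showed that in general they are not. They proved additivity for the manifolds $S^3_{-p/q}(K)$, where $K$ is a connected sum of algebraic knots. This is Theorem \ref{thm:main0} below.

Their proof, the only one we know of, determines the graph and the homology of the cover and applies the surgery formula of \cite{BN} to both manifolds. Three comparisons remain. The first uses an identity of Alexander polynomials from \cite{NN}. The second uses the main theorem of \cite{NN}, the Seiberg--Witten Invariant Conjecture for the singularities $f(x,y)+z^n$, together with a sheaf theoretic computation of their geometric genus. The third uses the equivariant conjecture for cyclic quotient singularities.

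The proof given here uses none of these steps. Its only input about Seiberg--Witten invariants is the duality formula of \cite{LNN}, which is based on \cite{NemSW}. That formula does not involve covers and holds for all negative definite graphs of rational homology spheres, including those for which additivity fails. It expresses each side as a finite sum over cycles of products of vertex weights, and we evaluate the two sums from the leaves towards a root. Over each exceptional curve the cover has the form $\zeta\mapsto\zeta^d$. A branch of the graph which splits there into $d$ copies contributes a factor $\phi(t)^d$ upstairs, while agreement with the sum downstairs asks for $\phi(t^d)$. Rationality forces $\phi$ to be a monomial or zero, so the two coincide.

Several ideas have predecessors. The choice of the root is that of \cite{BodN}. The closest relative of our Lemma \ref{lem:branch} is the identity of Alexander polynomials mentioned above \cite[Prop.~6.6]{NN}; in that paper the special role of algebraic knots is played by the alternating property of their Alexander polynomials. Lemma \ref{lem:C} is a known property of rational graphs, used by Okuma for universal abelian covers \cite[Condition 3.4]{Ok}. Replacing a rational branch by a minimal cycle is the idea behind the reduction theorem of \cite{LN}. Both lemmas are proved in full below.

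\subsection{Notations}

Let $G$ be a connected negative definite plumbing graph whose 3--manifold $M$ is a rational homology sphere ($\Q HS^3$). Thus $G$ is a tree of spheres. A vertex $v\in\V=\V(G)$ has Euler number $e_v$ and valency $\delta_v$, and $v\sim w$ means that $v$ and $w$ are adjacent.

The lattice $L=L_G$ has basis $\{E_v\}_v$ and intersection form $(\,,\,)$. Elements of $L\otimes\Q$ are called rational cycles and are written $l=\sum_vl_vE_v$. We put $E=\sum_vE_v$ and
\[
a_v(l):=-(l,E_v)=-e_vl_v-\sum_{w\sim v}l_w .
\]
The dual lattice $L'=L'_G$ has the basis $\{E_v^*\}_v$, where $a_w(E_v^*)$ is $1$ for $w=v$ and $0$ otherwise. All coordinates of $E_v^*$ are positive. We identify $H=H_1(M,\Z)$ with $L'/L$ and write $[l]$ for the class of $l\in L'$. The meridian of $E_v$ has class $-[E_v^*]$. Each $h\in H$ has a unique representative $r_h$ with all coordinates in $[0,1)$.

We write $l\geq x$ if $l_v\geq x_v$ for all $v$, and $l\succ x$ if $l_v>x_v$ for all $v$. The coefficient of $t^a$ in a series $f$ is $[t^a]f$, and $\N=\Z_{\geq0}$.

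The canonical class $k_G\in L'$ is given by $(k_G,E_v)=-e_v-2$, and $\sigma_{\rm can}$ is the corresponding spin$^c$ structure of $M$. With the conventions of \cite{BodN}, the normalized Seiberg--Witten invariants are
\[
\s_h(M):=\sw_{h*\sigma_{\rm can}}(M)-\frac{(k_G+2r_h,k_G+2r_h)+\#\V}{8}\qquad(h\in H).
\]
They do not depend on the choice of $G$. Let $\Sigma$ be the universal abelian cover (UAC) of $M$, and suppose that it is a $\Q HS^3$ too.

\begin{defn}[\cite{BodN}]
The manifold $M$ has the \emph{covering additivity property} (CAP) if
\[
\s_0(\Sigma)=\sum_{h\in H}\s_h(M).
\]
\end{defn}

\begin{theorem}[Bodn\'ar--N\'emethi]\label{thm:main0}
Let $K=K_1\#\cdots\#K_\nu$ be a connected sum of algebraic knots, and let $p,q$ be coprime positive integers. If the UAC of $M=S^3_{-p/q}(K)$ is a $\Q HS^3$, then $M$ has the CAP.
\end{theorem}

\section{Preliminaries}

\subsection{Connection with the topological Poincar\'e series}

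The topological Poincar\'e series of $G$ is the expansion of $\prod_v(1-\mathbf t^{E_v^*})^{\delta_v-2}$ at the origin. Its coefficient at a rational cycle $l$ is
\[
z_G(l)=\prod_{v\in\V}\,[t^{a_v(l)}](1-t)^{\delta_v-2}.
\]
If $z_G(l)\neq0$, then $l\in\sum_v\N E_v^*$. In particular $l\in L'$ and $l\geq0$, and only finitely many such $l$ satisfy a given upper bound on one coordinate.

\begin{theorem}[{\cite[Theorem 4.4.1]{LNN}}]\label{thm:dual}
For every $G$ as above and every $h\in H$, the invariant $\s_h(M)$ is the sum of $z_G(l)$ over all $l\in -k_G-r_h+L$ with $l\not\geq-k_G-r_h$.
\end{theorem}

(In \cite{LNN} the sign of $\sw$ is the opposite one, and the spin$^c$ structures are labelled by $-h$. The labelling affects neither $\s_0$ nor $\sum_h\s_h$.)

Put $\kappa_G:=-k_G-E\in L'$. It is characterized by $a_v(\kappa_G)=\delta_v-2$ for all $v$. For $l\in-k_G-r_h+L$ the number $(l-\kappa_G+r_h)_v$ is an integer, and $0\leq(r_h)_v<1$. Hence $l_v<(-k_G-r_h)_v$ if and only if $l_v\leq(\kappa_G)_v$, and the theorem reads
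\begin{equation}\label{eq:dual}
\s_h(M)=\sum_{[l]=[\kappa_G]-h,\ \ l\not\succ\kappa_G}z_G(l).
\end{equation}

\subsection{The plumbing graph $G$ of $S^3_{-p/q}(K)$}\label{ss:G}

Set $\chi(l)=-(l,l+k_G)/2$. By Artin's criterion \cite{Artin}, a connected subgraph is \emph{rational} if and only if $\chi(l)\geq1$ for every nonzero effective $l\in L$ supported on it. We consider graphs with at least two vertices and with a distinguished vertex $u$ such that
\begin{itemize}
\item[(A)] $[E_u^*]$ generates $H$;
\item[(B)] every connected component of $G\setminus u$ is rational.
\end{itemize}

The standard graph of $S^3_{-p/q}(K)$ is of this kind; for its construction see \cite{Npq,NR}. Write $p/q=[k_0,\dots,k_s]$ as a negative continued fraction, with $k_i\geq2$ for $i\geq1$. The graph has a central vertex $u$, and the components of $G\setminus u$ are the embedded resolution graphs of the $K_j$ and, if $q>1$, the string $(-k_1,\dots,-k_s)$. The former are resolution graphs of a smooth point and the latter is the graph of a cyclic quotient singularity, so (B) holds. Their determinants are $1,\dots,1$ and $q$, while $|H|=p$. By Cramer's rule the $u$--coordinate of $E_u^*$ is $q/p$, which gives (A).

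We regard $u$ as the root of $G$. For $v\neq u$, let $v^-$ be the parent of $v$, and let $B_v$ be the subtree formed by $v$ and all its descendants. Condition (B) is used only through the next lemma.

\begin{lemma}\label{lem:C}
If $w\neq u$ and $w^-\neq u$, then there is an effective cycle $C\in L$, supported on $B_w$, with $C_w=1$ and $a_v(C)\geq0$ for all $v\in B_w$.
\end{lemma}

\begin{proof}
The effective integral cycles on $B_w$ with $\chi=1$ form a finite set, which contains $E_w$. Let $C$ be a maximal one. For $v\in B_w\cup\{w^-\}$, condition (B) gives
\[
2-(C,E_v)=\chi(C+E_v)\geq1 .
\]
For $v\in B_w$ the inequality is strict by maximality, so $a_v(C)\geq0$. As $B_w$ is connected, it follows that the support of $C$ is all of $B_w$. Taking $v=w^-$ we get $1\leq C_w=(C,E_{w^-})\leq1$.
\end{proof}

\subsection{The plumbing graph $\Gamma$ of the UAC}\label{ss:Gamma}

Assume (A), and assume that $\Sigma$ is a $\Q HS^3$. We need only the standard local description of a cover branched along a normal crossing divisor, see \cite[III.5]{BPV} and \cite[\S\S2.2, 2.6]{Ful}.

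Realize $G$ as the graph of a good resolution $\widetilde X$ of a normal surface singularity, with exceptional curves $E_v$. The UAC of $\widetilde X\setminus E$ extends to a finite Galois cover $Y\to\widetilde X$ with group $H$ and with $Y$ normal. The singular points of $Y$ lie over the double points of $E$ and are resolved by Hirzebruch--Jung strings. Let $\widetilde Y$ be this resolution, and let $c:\widetilde Y\to\widetilde X$ be the induced map. The dual graph $\Gamma$ of $c^{-1}(E)$ is a negative definite plumbing graph of $\Sigma$, hence a tree of rational curves.

Replacing each of these strings by an edge, we obtain a tree $T$ with a map $T\to G$. A vertex of $T$ over $v$ is denoted by $\tv$. It corresponds to a curve $F_{\tv}$ which covers $E_v$, and it has the same valency $\delta_{\tv}$ in $T$ and in $\Gamma$. The string curves have valency $2$. Let $d_v$ be the degree of $F_{\tv}\to E_v$, and for $w\sim v$ let $d_{vw}$ be its ramification index over $E_v\cap E_w$. This map has no other branch points. The numbers $d_v$ and $d_{vw}$ do not depend on $\tv$, and $\tv$ has $d_v/d_{vw}$ neighbours over $w$.

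\begin{lemma}\label{lem:ram}
(a) There is only one vertex $\tu$ over $u$, and $d_u=1$.

(b) Let $v\neq u$. Then $d_{vv^-}=d_v$. If $v$ has no children, then $d_v=1$. Otherwise its children can be numbered $w_1,\dots,w_r$ so that $d_{vw_1}=d_v$ and $d_{vw_i}=1$ for $i\geq2$.
\end{lemma}

\begin{proof}
By (A) the cover is totally ramified along $E_u$, which is (a). If $\tv$ had two neighbours over $v^-$, the shortest path from $v$ to $u$ would lift to two different simple paths from $\tv$ to $\tu$. This is impossible in a tree, so $d_{vv^-}=d_v$.

Since $H$ is cyclic, $F_{\tv}\to E_v$ is a cyclic cover of one rational curve by another. In suitable coordinates it is $\zeta\mapsto\zeta^{d_v}$. If $d_v>1$, it has exactly two branch points, both of index $d_v$. One is $E_v\cap E_{v^-}$, so the other is $E_v\cap E_{w_1}$ for a child $w_1$. If $d_v=1$, any numbering will do.
\end{proof}

We take $\tu$ as the root of $T$. Then the parent of $\tv$ lies over $v^-$, and its children lie over the children of $v$.

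Next we describe cycles on $\widetilde Y$. For $v\sim w$ consider the lattice
\[
\Lambda_{vw}:=\{(l_v,l_w):l\in L'\}\supset\Z^2 ,
\]
and let $\xi,\eta$ be local equations of $E_v,E_w$ at their common point. The two meridians define a map $\Z^2\to H$. Its kernel $N$ is the dual lattice of $\Lambda_{vw}$, because $mE_v^*+nE_w^*$ lies in $L$ exactly when it pairs integrally with $L'$. Therefore each germ of $Y$ over this point is toric, with monomials $\xi^\alpha\eta^\beta$, where $(\alpha,\beta)\in\Lambda_{vw}$ and $\alpha,\beta\geq0$. It is resolved by a regular subdivision of the positive quadrant with respect to $N$. The monomials with $\alpha=0$ restrict to the powers of a local coordinate of $F_{\tv}$, so
\begin{equation}\label{eq:axis}
(0,\beta)\in\Lambda_{vw}\iff d_{vw}\,\beta\in\Z .
\end{equation}

For a function $y:\V(T)\to\Q$, let $D_y$ be the rational cycle on $\widetilde Y$ which equals $y_{\tv}\operatorname{div}(\xi)+y_{\tw}\operatorname{div}(\eta)$ in the chart of the edge $\tv\tw$. In every chart the coefficient of $F_{\tv}$ is $y_{\tv}$ times its multiplicity in $c^*E_v$. So $D_y$ is well defined, and it determines $y$. For $x\in L\otimes\Q$, the pullback $c^*x$ is the cycle $D_y$ with $y_{\tv}=x_v$.

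\begin{lemma}\label{lem:cycles}
(a) The cycles $D_y$ are exactly the rational cycles orthogonal to all string curves.

(b) $D_y$ is integral if and only if $(y_{\tv},y_{\tw})\in\Lambda_{vw}$ for all edges $\tv\tw$. Moreover, $D_y\succ c^*x$ if and only if $y_{\tv}>x_v$ for all $\tv$.

(c) The number $a_{\tv}(y):=-(D_y,F_{\tv})$ equals $-d_ve_v\,y_{\tv}-\sum_{\tw\sim\tv}d_{vw}\,y_{\tw}$.

(d) $\kappa_\Gamma=c^*\kappa_G$, and this cycle is integral.
\end{lemma}

\begin{proof}
(a) Near a string, $D_y$ is a combination of principal divisors, so it is orthogonal to the string. Conversely, the strings are negative definite, so a cycle orthogonal to them is determined by the coefficients of the $F_{\tv}$.

(b) In the chart of $\tv\tw$, the coefficients of $D_y$ are the values of the linear form $(y_{\tv},y_{\tw})$ on the primitive vectors of the subdivision. These vectors generate $N$, lie in the positive quadrant, and include a vector on each axis. Both claims follow.

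(c) The projection formula gives $(c^*E_v,F_{\tv})=d_ve_v$. The cycle $D_y-y_{\tv}\,c^*E_v$ does not contain $F_{\tv}$. In the chart of $\tv\tw$ it equals $y_{\tw}\operatorname{div}(\eta)$, and $\eta|_{F_{\tv}}$ vanishes there to order $d_{vw}$.

(d) The cycle $c^*\kappa_G$ is orthogonal to the string curves, whose valency is $2$. By (c) and the Riemann--Hurwitz formula, $-(c^*\kappa_G,F_{\tv})=d_v(\delta_v-2)=\delta_{\tv}-2$. These equations characterize $\kappa_\Gamma$. Integrality follows from (b), since $\kappa_G\in L'$.
\end{proof}

\section{Additivity of the invariant $\s$}

\subsection{Proof of the main theorem}

By \S\ref{ss:G}, Theorem \ref{thm:main0} is a special case of the following statement about graphs.

\begin{theorem}\label{thm:main}
Assume that $G$ satisfies {\rm(A)} and {\rm(B)} and that $\Sigma$ is a $\Q HS^3$. Then for every $x\in L_G\otimes\Q$
\begin{equation}\label{eq:count}
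\sum_{l\in L_\Gamma,\ \ l\not\succ c^*x}z_\Gamma(l)\ =\sum_{l\in L'_G,\ \ l\not\succ x}z_G(l).
\end{equation}
In particular, $M$ has the CAP.
\end{theorem}

\begin{proof}
For $x=\kappa_G$, the right hand side is $\sum_h\s_h(M)$ by \eqref{eq:dual}. The left hand side is $\s_0(\Sigma)$, by Lemma \ref{lem:cycles}(d) and by \eqref{eq:dual} applied to $\Gamma$. So it suffices to prove \eqref{eq:count}.

Fix $x$. Call a $\Q$--valued function $y$ on the vertices of a subtree of $G$ or of $T$ \emph{admissible} if
\begin{itemize}
\item its value at each vertex equal to or lying over $v$ is greater than $x_v$;
\item its values at the ends of each edge equal to or lying over $vw$ form a point of $\Lambda_{vw}$.
\end{itemize}
Give a vertex $n$ of either tree the weight
\[
\omega_n(y):=[t^{a_n(y)}](1-t)^{\delta_n-2}.
\]
For $\beta\in\Q$, let $W_G(\beta)$ be the sum of $\prod_v\omega_v(y)$ over the admissible functions on $G$ with value $\beta$ at the root. Define $W_T(\beta)$ in the same way on $T$.

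Elements of $L'$ satisfy the edge conditions automatically. Hence $W_G(\beta)$ is the sum of $z_G(l)$ over the $l\in L'_G$ with $l\succ x$ and $l_u=\beta$. In $z_\Gamma(l)$, a string curve contributes the factor $1$ if it is orthogonal to $l$, and $0$ otherwise. So by Lemma \ref{lem:cycles}, the terms of $W_T(\beta)$ account for all nonzero $z_\Gamma(l)$ with $l\in L_\Gamma$ and $l\succ c^*x$, sorted by the coefficient of $F_{\tu}$. It is therefore enough to prove, for every $x$, that
\begin{equation}\label{eq:W}
W_T(\beta)=W_G(\beta)\qquad\text{for all }\beta .
\end{equation}
Indeed, for $x=-E$ the conditions $l\succ x$ and $l\succ c^*x$ hold on the whole supports of $z_G$ and $z_\Gamma$. Subtracting \eqref{eq:W} for the given $x$ from \eqref{eq:W} for $-E$, and summing over $\beta$, we obtain \eqref{eq:count}.

For $v\neq u$ define
\[
A_v(\alpha,\beta):=\sum_y\prod_{w\in B_v}\omega_w(y),\qquad
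P_v(\alpha;t):=\sum_\beta A_v(\alpha,\beta)\,t^\beta ,
\]
where $y$ runs over the admissible functions on $B_v\cup\{v^-\}$ with $y_{v^-}=\alpha$ and $y_v=\beta$. Define $A_{\tv}(\alpha,\beta)$ in the same way on $T$. Admissible values lie in $\frac1{|H|}\Z$ and are bounded below. If $\omega_w(y)\neq0$, then $a_w(y)\geq0$, which bounds the values at the children of $w$ from above in terms of those at $w$ and $w^-$. Thus $A_v$ and $A_{\tv}$ are finite sums, and $P_v$ is a formal Laurent series in $t^{1/|H|}$.

By Lemma \ref{lem:ram}(a), each edge at $u$ has exactly one lift, and $a_{\tu}$ is given by the same expression as $a_u$. By Lemma \ref{lem:branch} below, both sides of \eqref{eq:W} are then equal to
\[
[t^{-e_u\beta}]\ (1-t)^{\delta_u-2}\prod_{w\sim u}P_w(\beta;t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:branch}
$A_{\tv}=A_v$ for every $v\neq u$ and every $\tv$ over $v$.
\end{lemma}

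\begin{proof}
Let $S_v\subset\Q^2$ be the set of pairs $(y_{v^-},y_v)$, where $y$ is an admissible function on $B_v\cup\{v^-\}$ with $a_w(y)\in\N$ for all $w\in B_v$. Adding the cycle of Lemma \ref{lem:C} preserves these conditions, so
\begin{equation}\label{eq:mono}
S_w+(0,1)\subset S_w\qquad\text{whenever }w^-\neq u .
\end{equation}
We prove, by induction on the size of $B_v$, that \emph{both $A_v$ and $A_{\tv}$ equal the characteristic function of $S_v$}.

We may assume that $(\alpha,\beta)$ is admissible on the edge $v^-v$, since otherwise all three functions vanish at it. Put $m=-e_v\beta-\alpha$ and $d=d_v$. If $v$ has no children, then $d=1$ and
\[
A_v(\alpha,\beta)=A_{\tv}(\alpha,\beta)=[t^m](1-t)^{-1}.
\]
This is $1$ if $m\in\N$ and $0$ otherwise, as required.

Now let $w_1,\dots,w_r$ be the children of $v$, numbered as in Lemma \ref{lem:ram}(b), and write $P_i(t)=P_{w_i}(\beta;t)$. The vertex $\tv$ has one child over $w_1$ and $d$ children over each $w_i$ with $i\geq2$. Hence $\delta_v-2=r-1$ and $\delta_{\tv}-2=d(r-1)$. By Lemma \ref{lem:cycles}(c),
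\[
a_v(y)=m-\sum_{i\geq1}y_{w_i},\qquad
a_{\tv}(y)=dm-d\,y_{\tw_1}-\sum_{i\geq2}\,\sum_{\tw_i}y_{\tw_i},
\]
where the last sum is over the $d$ children above $w_i$. Summing over the values at the children and using the induction hypothesis, we get
\begin{equation}\label{eq:rec}
\begin{split}
A_v(\alpha,\beta)&=[t^{m}]\ P_1(t)\prod_{i\geq2}\big((1-t)P_i(t)\big),\\
A_{\tv}(\alpha,\beta)&=[t^{dm}]\ P_1(t^d)\prod_{i\geq2}\big((1-t)P_i(t)\big)^d .
\end{split}
\end{equation}

Let $i\geq2$. By induction, $P_i(t)$ is the sum of $t^\gamma$ over the set $\{\gamma:(\beta,\gamma)\in S_{w_i}\}$. This set is bounded below. It lies in one class modulo $\Z$, by \eqref{eq:axis} and $d_{vw_i}=1$. It is stable under adding $1$, by \eqref{eq:mono}. So it is either empty or of the form $\mu_i+\N$.

If it is empty for some $i\geq2$, then both expressions in \eqref{eq:rec} vanish and $(\alpha,\beta)\notin S_v$. Otherwise $(1-t)P_i(t)=t^{\mu_i}$ for all $i\geq2$. With $\mu=\sum_{i\geq2}\mu_i$, formula \eqref{eq:rec} becomes
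\[
A_v(\alpha,\beta)=A_{\tv}(\alpha,\beta)=[t^{m-\mu}]P_1(t).
\]
By induction this is $1$ if $(\beta,m-\mu)\in S_{w_1}$, and $0$ otherwise.

Finally, $(\alpha,\beta)\in S_v$ means that there are $\gamma_1,\dots,\gamma_r$ with $(\beta,\gamma_i)\in S_{w_i}$ and $m-\sum_i\gamma_i\in\N$. In that case $m-\mu\in\gamma_1+\N$, so $(\beta,m-\mu)\in S_{w_1}$ by \eqref{eq:mono}. Conversely, if $(\beta,m-\mu)\in S_{w_1}$, we can take $\gamma_1=m-\mu$ and $\gamma_i=\mu_i$ for $i\geq2$. This completes the induction.
\end{proof}

\section{Examples and applications}

The two graphs below are taken from \cite[\S5]{BodN}, as are the quoted values of $\s$. In both cases $|H|=2$ and the UAC is a $\Q HS^3$.

\begin{example}
Let $G$ be the string $(-4,-3,-3,-1,-32)$ with one $(-2)$--vertex attached to its third vertex and another to its fourth. Bodn\'ar and N\'emethi observed that this graph is not covered by their theorem, and found by computation that
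\[
\s_0(M)+\s_1(M)=147+132=279=\s_0(\Sigma).
\]
Theorem \ref{thm:main} explains the equality. Let $u$ be the $(-32)$--vertex. Then $G\setminus u$ blows down to a single $(-3)$--vertex, so it is rational and has determinant $3$. The $u$--coordinate of $E_u^*$ is therefore $3/2$, and both (A) and (B) hold.
\end{example}

\begin{example}
Condition (B) cannot be omitted. Let $G$ be the string $(-2,-1,-4,-8)$ with a $(-5)$--vertex attached to its second vertex and a $(-2)$--vertex to its third. Here $\s_0(M)+\s_1(M)=29$, while $\s_0(\Sigma)=21$.

Let $u$ be the $(-8)$--vertex. Then $G\setminus u$ has determinant $1$, so (A) holds, and everything in \S\ref{ss:Gamma} applies. What fails is Lemma \ref{lem:C}, at the $(-1)$--vertex $w$. A cycle $C$ as in the lemma would be positive on both children of $w$, and this gives $a_w(C)\leq1-2<0$. The branch $B_w$ is precisely the one which is doubled in the cover.
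\end{example}

\end{document}
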